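# A Ceiling on the Mass and a Floor on the Cross Section of WIMPs during Reheating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly interacting massive particles (WIMPs) that freeze out during reheating are diluted, so they can be heavier and annihilate more weakly than in the standard cosmology. This parameter space is usually computed with a purely thermal bath. The injected energy, however, reaches the bath through a cascade of energetic particles, which regenerate the WIMP by inverse annihilation. We show that the cascade adds to the squared equilibrium density a term that is not Boltzmann suppressed and does not depend on the size of the cross section. We compute this term and solve the subsequent evolution in closed form for inflaton potentials $\propto\phi^n$. For $n=2$ we derive bounds that hold on the exact background, for any reheating scale below a fifth of the WIMP mass $m$. With an inflaton mass of $3\times10^{13}$ GeV and a conservative leading-logarithm normalization of the cascade, an $s$-wave WIMP that reached equilibrium must have $m\le5.2\times10^{7}$ GeV and $\langle\sigma v\rangle\ge4\times10^{-35}\,{\rm cm^3/s}$. The first bound lies more than two orders of magnitude below the known unitarity limit. The second is optimal within a factor 1.7.

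## 1 Introduction

Dark matter (DM) has a relic density $\Omega_{\rm dm}h^2\simeq0.12$ [1]. A WIMP that decouples in a radiation-dominated Universe reproduces it for $\langle\sigma v\rangle$ of a few times $10^{-26}\,{\rm cm^3/s}$ [2], and unitarity limits its mass to about 100 TeV [3]. Much of this range is under experimental pressure [4].

Both restrictions weaken if decoupling precedes the end of reheating [5]. Bernal and Xu [6] computed the abundance for an inflaton oscillating in a potential $\propto\phi^n$. For $n=2$ they found cross sections down to $10^{-15}\,{\rm GeV^{-2}}$ at a reheating temperature of 10 GeV, and smaller ones for heavier DM at higher temperatures. Later work followed the transition to freeze-in [7–9]. The unitarity limit was found to rise to about $10^{10}$ GeV for matter-like reheating [10], and masses up to $10^{14}$ GeV were reported in more general settings [11]. These analyses take the Standard Model (SM) particles to be thermally distributed.

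A separate line of work studies how the decay products thermalize. They can produce DM by scattering on the bath [12], and their splitting is slowed by the Landau–Pomeranchuk–Migdal (LPM) effect [13]. The work closest to ours is that of Harigaya, Kawasaki, Mukaida and Yamada [14]. They estimated the resulting yield up to numerical factors, pointed out that it can exceed the thermal one, and checked afterwards when annihilations are negligible. The spectrum and the yield were refined in Refs. [15–17], extended to time-dependent decay rates in Ref. [18], and applied recently in Refs. [19, 20]. The production mechanism and its parametric scaling are due to these papers. To our knowledge, they have not been used to bound the region in which DM is a thermal relic.

In this work we put the two effects in one Boltzmann equation. We express the cascade term through a moment of the annihilation cross section and obtain a solution that contains the abundance of Ref. [6] as a limit. We then show that, for a heavy inflaton with $n=2$, the WIMP region closes at a finite mass and a finite cross section.

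Section 2 describes the background and the spectrum of the decay products. Section 3 derives the abundance and the bounds, and Section 4 concludes.

## 2 Cosmology during Reheating

Let $P$ be the power per unit volume that the inflaton injects, so that $\dot\rho_R+4H\rho_R=P$. We write $\rho_R=bT^4$ with $b=\pi^2g_\star/30$, and keep $g_\star$ constant. For $V\propto\phi^n$, before the end of reheating [6, 21],

$$H\propto a^{\gamma-3},\qquad T\propto a^{-\alpha},\qquad P=4(1-\alpha)H\rho_R,\qquad \gamma=\frac{6}{n+2}. \tag{2.1}$$

Here $\alpha=\frac{3(n-1)}{2(n+2)}$ for decays into fermions ($n<7$), and $\alpha=\frac{3}{2(n+2)}$ for decays into bosons.

### 2.1 Quadratic Potential

For $n=2$ the width $\Gamma_\phi$ is constant, $P=\Gamma_\phi\rho_\phi$, and we do not need the approximation (2.1). Define

$$\theta=\Gamma_\phi t,\qquad \Gamma_\phi=\xi\,\frac{T_d^2}{M_P},\qquad \xi=\sqrt{5b/4}.$$

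The scale $T_d$ plays the role of the reheating temperature. We take $\Gamma_\phi$ far below the inflationary Hubble rate and normalize $a^3\to\theta^2$ as $\theta\to0$. Then $\rho_\phi a^3=M_0e^{-\theta}$ with $M_0=\frac53bT_d^4$.

Let $\Omega_R$ be the radiation fraction. Since $d(1/H)/dt=(3+\Omega_R)/2$, one has $\frac12\le Ht\le\frac23$. The Friedmann equation also gives $da^{3/2}/d\theta\ge e^{-\theta/2}$. Hence

$$\theta^2e^{-\theta/2}\le a^3\le\theta^2,\qquad \tau(\theta)\equiv\int_\theta^\infty\frac{d\theta'}{a^3}\le\frac{2\theta}{a^3}\le\frac{2e^{\theta/2}}{\theta}. \tag{2.2}$$

The ratio $B=5\rho_R/(6\Gamma_\phi M_P^2H)$ starts at 1 and obeys

$$\frac{dB}{d\ln a}=-2\Omega_R-\frac{5-\Omega_R}{2}\,(B-1),$$

so $B\le1$ at all times. This is the statement

$$H\ge\frac{2\Gamma_\phi}{3}\left(\frac{T}{T_d}\right)^4. \tag{2.3}$$

Next, $\rho_Ra^4=M_0\int_0^\theta e^{-\theta'}a(\theta')\,d\theta'$, and $a(\theta')/a(\theta)\ge(\theta'/\theta)^{2/3}$ for $\theta'\le\theta$. By Jensen's inequality,

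$$\rho_R\ge\frac{M_0}{\theta}\int_0^1\ell^{2/3}e^{-\theta\ell}\,d\ell\ge\frac{3M_0}{5\theta}\,e^{-5\theta/8}.$$

Together with Eq. (2.3) and $Ht\le\frac23$, this gives

$$\theta^{-1/4}e^{-5\theta/32}\le T/T_d\le\theta^{-1/4}. \tag{2.4}$$

The final comoving entropy $S_f$ is bounded on both sides. From $T\,dS=Pa^3dt$ and Eq. (2.4), $S_f\ge\frac53\Gamma(\frac54)\,bT_d^3$. From $a\le\theta^{2/3}$, one has $(aT)^4\le\Gamma(\frac83)T_d^4$. Therefore

$$1.51\,bT_d^3\le S_f\le1.812\,bT_d^3. \tag{2.5}$$

### 2.2 Energetic Decay Products

Decay products of energy $m_\phi/2\gg T$ split repeatedly. At leading logarithmic order, each SM species $X$ acquires a stationary tail above its thermal distribution [14, 16, 17]. Its occupation number per state is

$$f_X(p)=c_X\,\frac{P}{T^{3/2}\,p^{7/2}},\qquad T\ll p\le E. \tag{2.6}$$

The coefficients $c_X$ do not depend on the primary species [17]. The upper end $E<m_\phi/2$ of the scaling range does.

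For QCD the normalization follows from Ref. [22]. There the gluon spectrum is $p\,dn_g/dp=Gp^{-1/2}$, the summed quark and antiquark spectrum is $0.14N_f$ times this, and the energy flux is

$$P=\frac{\alpha_s}{\pi}\,\bar q^{\,1/2}\,\big[25.78+0.177N_f+11.595\,(0.14N_f)\big]\,G.$$

For $N_f=6$ the bracket is 36.6. The momentum diffusion coefficient, with its color factor removed, is $\bar q\simeq8\pi\alpha_s^2LT^3$, where the logarithm satisfies $L\lesssim12$ for $p/T\lesssim10^9$ [17]. Dividing by 16 gluon states and 72 quark states, with $\alpha_s=0.08$ and $L=12$, gives $c_g\simeq0.95$ and $c_q\simeq0.18$.

Extended up to $m_\phi/2$, the tail stores an energy density $Pt_s$, where

$$t_s=\left(\frac{E_s}{T^3}\right)^{1/2},\qquad E_s\simeq\frac{m_\phi}{2}\left(\frac{16c_g+72c_q}{\pi^2}\right)^2\simeq4m_\phi. \tag{2.7}$$

A bath at temperature $T$ therefore requires $t\gtrsim t_s$. This is the maximal-temperature condition of Ref. [13].

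As a benchmark we take $m_\phi=3\times10^{13}$ GeV, as in Starobinsky inflation, with colored primaries and

$$c_X=0.1,\qquad E=1.5\times10^{12}\ {\rm GeV},\qquad E_s=10^{14}\ {\rm GeV}. \tag{2.8}$$

This $c_X$ is about half of $c_q$, and $E$ is a tenth of the primary energy. The bounds below use Eq. (2.6) only as a lower limit on the spectrum.

## 3 Dark Matter Production

Consider a self-conjugate DM particle with mass $m$ and $g$ internal states. It annihilates into a pair $X\bar X$ of effectively massless SM particles, with cross section $\sigma(s)$. Set $u=4m^2/s$ and $\beta=\sqrt{1-u}$, and let $\sigma_0$ be the threshold value of $\sigma v$. We allow any $s$-wave cross section with

$$u\le\frac{2\beta\,\sigma(s)}{\sigma_0}\le2-u. \tag{3.1}$$

The lower envelope corresponds to a constant amplitude. The upper envelope corresponds to a constant $\sigma v_{\rm lab}$, which gives the temperature-independent $\langle\sigma v\rangle=\sigma_0$ of Ref. [6] (see Ref. [23]).

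For the upper envelope, $\sigma v_{\text{Møl}}=\sigma_0(1-\mathbf v_1\cdot\mathbf v_2)$. Its average over any isotropic distribution is $\sigma_0$. Thus

$$\dot n_{\rm dm}+3Hn_{\rm dm}\ge R-\sigma_0n_{\rm dm}^2, \tag{3.2}$$

where $R$ is the production rate, with equality for the upper envelope. Kinetic equilibrium of the DM is not needed. This matters because DM from the cascade is produced with large boosts.

### 3.1 Production by the Cascade

Detailed balance and two-body phase space give

$$R=\int\frac{d^3k}{(2\pi)^32k}\frac{d^3p}{(2\pi)^32p}\,f(k)f(p)\;2g^2(s-4m^2)\,\sigma(s). \tag{3.3}$$

Two thermal particles, with Maxwell–Boltzmann statistics, contribute

$$R_{\rm th}=\sigma_0n_j^2,\qquad n_j=\frac{gm^3}{2\pi^2}\frac{K_j(x)}{x},\qquad x=\frac mT. \tag{3.4}$$

Here $j=1$ for the lower envelope and $j=2$ for the upper one, and $n_2=n_{\rm eq}$.

Now take one particle from the tail and one from the bath. The angular average makes $s$ uniform on $[0,4kp]$. Including both assignments,

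$$R_c=\frac{g^2}{16\pi^4}\int dk\,f_{\rm th}(k)\int ds\,(s-4m^2)\,\sigma(s)\int_{s/4k}^{E}dp\,f_X(p). \tag{3.5}$$

For $E\to\infty$ the last integral is $\frac{64}{5}c_XPT^{-3/2}(k/s)^{5/2}$, and the remaining integrals factorize. We use

$$\int dk\,k^{5/2}f_{\rm th}=\frac{15\sqrt\pi}{8}\,\zeta_X\,T^{7/2},$$

where $\zeta_X=\zeta(7/2)=1.127$ for bosons and $\zeta_X=0.928$ for fermions. The result is

$$R_c=\sigma_0n_c^2,\qquad n_c^2=\eta\,\kappa\,\frac{PT^2}{m},\qquad \kappa=\frac{3g^2\zeta_Xc_X}{64\pi^{5/2}}, \tag{3.6}$$

$$\eta=\frac{32m}{\pi\sigma_0}\int_{4m^2}^\infty ds\,\frac{s-4m^2}{s^{5/2}}\,\sigma(s)=\frac8\pi\int_0^1du\,\sqrt{u(1-u)}\;\frac{2\beta\sigma}{u\,\sigma_0}. \tag{3.7}$$

With the normalized weight $\frac8\pi\sqrt{u(1-u)}$ one has $\langle1/u\rangle=4$. Hence $\eta=1$ for the lower envelope and $\eta=7$ for the upper one. The benchmark, with $g=1$ and annihilation into quarks, gives $\kappa\simeq2.5\times10^{-4}$. We use this value below.

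At finite $E$ the integrand is multiplied by $[1-(m^2/ukE)^{5/2}]_+$, which is at least $1-m^2/(ukE)$. The weight $k^{5/2}f_{\rm th}$ gives $\langle T/k\rangle\le\frac25\,\zeta(5/2)/\zeta(7/2)<\frac12$. So every cross section in the class (3.1) satisfies

$$R_c\ge\kappa\,\sigma_0\,\frac{PT^2}{m}\left[1-\frac{2m^2}{ET}\right]_+. \tag{3.8}$$

Other sources, such as collisions of two tail particles or direct inflaton decays, only increase $R$.

If annihilations and the cutoff are negligible, $Pa^3dt=T\,dS$ turns Eq. (3.6) into a yield $Y=n_{\rm dm}a^3/S$ that is valid for any reheating history:

$$mY_c=\eta\,\kappa\,\sigma_0\;\frac1{S_f}\int T^3\,dS. \tag{3.9}$$

For $n=2$, Eqs. (2.4) and (2.5) place the last factor between $1.42\,T_d^3$ and $1.96\,T_d^3$. This reproduces the scaling found in Ref. [14] and fixes its coefficient.

### 3.2 Freeze out during Reheating

In this subsection we adopt the setting of Ref. [6]: the background (2.1), a sudden end of reheating at $a_{\rm rh}$, and a constant $\langle\sigma v\rangle$. For $ET\gg m^2$,

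$$\dot n_{\rm dm}+3Hn_{\rm dm}=-\sigma_0\left(n_{\rm dm}^2-n_{\rm eq}^2-n_c^2\right). \tag{3.10}$$

Define $w=\sigma_0n_{\rm dm}/H$ and $z=\sigma_0n_c/H$. Then $z\propto a^\delta$, with $\delta=(3-\gamma-6\alpha)/2$. Once $n_{\rm eq}$ is negligible,

$$w'+\gamma w+w^2=z^2,$$

where primes denote $d/d\ln a$.

The usual linearization $w=\psi'/\psi$ (cf. Ref. [24]) gives $\psi''+\gamma\psi'=z^2\psi$. Its solutions are $y^\nu I_\nu(y)$ and $y^\nu K_\nu(y)$, with

$$y=\frac{z}{|\delta|},\qquad \nu=-\frac{\gamma}{2\delta}=\begin{cases}2/(2n-3)&\text{fermionic decay,}\\ 2/(3-n)&\text{bosonic decay.}\end{cases}$$

For bosonic decay with $n=3$ the coefficients are constant and the solution is elementary.

As in Ref. [6], we neglect the inverse of the DM number at thermal freeze-out, which amounts to $\psi(a_{\rm fo})=0$. Then

$$w=z\;\frac{K_{\nu-1}(y)\,I_\nu(y_{\rm fo})+I_{\nu-1}(y)\,K_\nu(y_{\rm fo})}{\left|K_\nu(y)\,I_\nu(y_{\rm fo})-I_\nu(y)\,K_\nu(y_{\rm fo})\right|},\qquad Y_0=\frac{3H_{\rm rh}}{4bT_{\rm rh}^3\,\sigma_0}\,\frac{w_{\rm rh}}{1+w_{\rm rh}}. \tag{3.11}$$

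The factor $1/(1+w_{\rm rh})$ accounts for annihilations after reheating. Three limits are of interest.

* For $z\to0$ and $a_{\rm fo}\ll a_{\rm rh}$, one finds $w_{\rm rh}=\gamma(a_{\rm fo}/a_{\rm rh})^\gamma$. This is the result of Ref. [6].
* For $\nu>0$ and $y_{\rm fo}\gg\max(1,y)$, one finds $w=zK_{\nu-1}(y)/K_\nu(y)$, which does not depend on the thermal freeze-out. For fermionic decay with $n>5/2$ and $y_{\rm rh}\ll1$, it gives $Y_0\propto\sigma_0^{(7-2n)/(2n-3)}$.
* For $n=2$, small $y$ and $a_{\rm fo}\ll a_{\rm rh}$, one finds $w_{\rm rh}\simeq\frac32(T_{\rm rh}/T_{\rm fo})^4+\frac43z_{\rm rh}^2$.

In the last case, with $3M_P^2H_{\rm rh}^2=bT_{\rm rh}^4$, the ratio of the cascade term to the thermal term is

$$\frac{Y_c}{Y_{\rm th}}\simeq\frac{20\sqrt{3b}}{9}\,\eta\kappa\,\frac{\sigma_0^2M_Pm^3}{x_{\rm fo}^4}. \tag{3.12}$$

For $\eta=7$ and the benchmark $\kappa$, this exceeds one when

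$$\sigma_0\gtrsim4\times10^{-11}\,{\rm GeV^{-2}}\left(\frac{x_{\rm fo}}{20}\right)^2\left(\frac{\rm TeV}{m}\right)^{3/2}.$$

Beyond this point the abundance *grows* with $\sigma_0$, until $z_{\rm rh}\sim1$. The WIMP branch therefore has a minimum abundance, which is the origin of the floor derived next.

For $n>2$ the inflaton mass decreases with time, and the condition $ET\gg m^2$ must be checked for each model. If $ET\ll m^2$ from freeze-out onward, the result of Ref. [6] is unchanged.

### 3.3 Bounds on the Mass and the Cross Section

We now take $n=2$, the exact background of Sect. 2.1, $g_\star=106.75$, and the benchmark values. Dimensionful numbers are in powers of GeV, with $M_P=2.435\times10^{18}$. We assume the following.

1. The cross section obeys Eq. (3.1) and $\sigma_0\le4\pi/m^2$, the unitarity limit for a constant amplitude.
2. DM is a thermal relic in the weak sense that $\sigma_0n_{\rm eq}\ge H$ at some time $t\ge t_s$.
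3. It is non-relativistic at the end of reheating: $x_d\equiv m/T_d\ge5$.
4. It is not overabundant: $mY_0\le D\equiv4.3\times10^{-10}$.

**Equilibrium.** Define

$$\lambda=\frac{\sigma_0M_PT_d^2}{Am},\qquad A=\frac{4\pi^2\xi}{3g}=87.19,\qquad \xi=6.626.$$

Equation (2.3) gives $\sigma_0n_{\rm eq}/H\le\lambda x^3K_2(x)$. Equation (2.4) gives $t\le T_d^2M_P/(\xi T^4)$. By assumption 2, there is an $x$ at which both

$$\sigma_0T_d^2\ge\frac{Am}{M_P\,x^3K_2(x)},\qquad T_d^2\ge\frac{\xi E_s^{1/2}m^{5/2}}{M_P\,x^{5/2}}.$$

The maxima of $x^3K_2$, $x^{17/4}K_2$ and $x^{27/4}K_2$ occur at $x\simeq1.9$, $3.3$ and $6.0$. They are below $2.04$, $6.7$ and $303$, respectively. Therefore

$$\lambda\ge0.49,\qquad \sigma_0T_d^3\ge\frac{A\,\xi^{1/2}E_s^{1/4}m^{9/4}}{6.7\,M_P^{3/2}},\qquad \sigma_0T_d^5\ge\frac{A\,\xi^{3/2}E_s^{3/4}m^{19/4}}{303\,M_P^{5/2}}. \tag{3.13}$$

**A lower bound on the surviving number.** Let $N=\sigma_0n_{\rm dm}a^3/\Gamma_\phi$ and $q=\sigma_0a^3R/\Gamma_\phi^2$. Equation (3.2) becomes $dN/d\theta\ge q-N^2/a^3$. By Eq. (2.5) and assumption 4,

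$$mY_0\ge\frac{m\,\Gamma_\phi N_\infty}{1.812\,b\,\sigma_0T_d^3},\qquad N_\infty\le1.01\times10^{10}\,\frac{\sigma_0}{x_d}. \tag{3.14}$$

We need a standard energy estimate. On an interval $[\theta_a,\theta_b]$, choose $0\le\tilde q\le q$ and $0\le F_a\le N(\theta_a)$. Set

$$F(\theta)=F_a+\int_{\theta_a}^\theta\tilde q\,d\theta',\qquad v(\theta)=\exp\left(-\int_\theta^{\theta_b}\frac{N}{a^3}\,d\theta'\right).$$

With primes now denoting $d/d\theta$, one has $(Nv^2)'\ge\tilde qv^2+a^3v'^2$. Integrating this inequality and the identity $(Fv)'=\tilde qv+Fv'$ gives

$$N(\theta_b)\ge F_av(\theta_a)^2+\int(\tilde qv^2+a^3v'^2)\,d\theta,\qquad F(\theta_b)=F_av(\theta_a)+\int(\tilde qv+Fv')\,d\theta.$$

The Cauchy–Schwarz inequality then yields

$$\frac1{N(\theta_b)}\le\frac1{F(\theta_b)}+\frac{1}{F(\theta_b)^2}\int\frac{F^2}{a^3}\,d\theta. \tag{3.15}$$

The last term is at most $\tau(\theta_a)$. If $F_a=0$, one also has

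$$\int\frac{F^2}{a^3}\,d\theta\le\iint\tilde q(\theta)\,\tilde q(\theta')\,\tau\big(\max(\theta,\theta')\big)\,d\theta\,d\theta'\le\left(\int\tilde q\sqrt\tau\,d\theta\right)^2.$$

**Thermal production.** Equation (3.4) gives

$$q\ge\frac49\,\lambda^2x_d^8\,a^3\left[\frac{K_1(x)}{x}\right]^2.$$

Let $x_0=x_d\theta^{1/4}$, so that $x_0\le x\le x_0e^{5\theta/32}$.

Suppose first that $x_d\ge50$, and keep only $x_0\le10$. In this window $\theta\le\theta_1\equiv5^{-4}$. Since $-d\ln(K_1/x)/d\ln x\le2+x$, replacing $a^3$ by $\theta^2$ and $x$ by $x_0$ changes the source by less than 1%. We may therefore take

$$\tilde q\,d\theta=0.99\cdot\frac{16}{9}\,(0.49)^2\,x_d^{-4}\,x_0^9K_1^2(x_0)\,dx_0.$$

The required integrals are $\int_0^\infty x^9K_1^2\,dx=1024/7$, of which less than 0.3 comes from $x>10$, and $\int_0^\infty x^7K_1^2\,dx=384/35$. Equation (2.2) gives $\sqrt\tau\le1.415\,x_d^2/x_0^2$. Hence $F\ge61.6\,x_d^{-4}$ and $(\int\tilde q\sqrt\tau\,d\theta)^2\le43.1\,x_d^{-4}$, and Eq. (3.15) gives

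$$N(\theta_1)\ge36\,x_d^{-4},\qquad N_\infty\ge36\,x_d^{-4}. \tag{3.16}$$

Combine this with Eq. (3.14) and assumption 1 to get $x_d^3\ge2.8\times10^{-10}m^2$. On the other hand, $\lambda\ge0.49$ and assumption 1 give

$$x_d^3\le6.1\times10^{26}\,m^{-3/2}. \tag{3.17}$$

Together these imply $m<2.5\times10^{10}$. This purely thermal limit agrees with Ref. [10], and it still allows $\sigma_0\sim2\times10^{-20}$.

For $5\le x_d<50$, use instead the window $2.5\le x_0\le5$. There $\theta\le1$, $a^3\ge0.6\,\theta^2$ and $x<6$. With $K_1(6)=1.344\times10^{-3}$ one finds $F\ge\lambda^2x_d^{-4}$ and $\tau(\theta_a)\le0.053\,x_d^4$. Equations (3.14) and (3.15) then require

$$\sigma_0\ge\frac{7.9\times10^{-16}}{\lambda^{-2}+0.053}\ge1.8\times10^{-16}.$$

If also $m>10^7$, then $\lambda>10^4$. This raises the bound to $\sigma_0\ge1.4\times10^{-14}$, and assumption 1 gives $m\le3\times10^7$. The range $x_d<50$ therefore obeys both of the bounds derived below, and from now on $x_d\ge50$.

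**Cascade production.** Let $\hat T=T/T_d$ and $r=ET_d/(2m^2)$. By Eq. (3.8), the cascade adds to $F$ at least

$$\frac{5\kappa\sigma_0^2\,bT_d^6}{3m\Gamma_\phi}\,J,\qquad J=\int e^{-\theta}\,\hat T\,\big[\hat T-1/r\big]_+\,d\theta.$$

In Eq. (3.14) this corresponds to $0.919\,\kappa\sigma_0T_d^3J$. We use two windows, in both of which $T<m/5$.

For $\theta\ge\theta_1$, Eq. (2.4) gives

$$J\ge\sqrt{\frac{16\pi}{21}}-2\sqrt{\theta_1}-\frac{\Gamma(3/4)}{r}\ge1.467-\frac{1.226}{r}. \tag{3.18}$$

For the second window, set $\bar r=\min(r,1)$ and $\theta=(\bar r\ell)^4$, with $0.2\le\ell\le0.7$. Then $\hat T\ge e^{-5\ell^4/32}/(\bar r\ell)$ and $e^{-\theta}\ge e^{-\ell^4}$, so

$$J\ge4\bar r^2\int_{0.2}^{0.7}\ell\left(1-\ell-\frac{21}{16}\ell^4\right)d\ell\ge0.35\,\bar r^2. \tag{3.19}$$

At the start of this window $\tau\le1252/\bar r^4$.

**The ceiling.** Let $m>10^7$ and use the second window. Equation (3.15) gives $N_\infty\ge(1-\epsilon)F$, with $\epsilon=1252\,N_\infty/\bar r^4$. We bound $\epsilon$ using Eq. (3.14) and assumption 1.

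* If $r\ge1$, then $\epsilon\le0.032$.
* If $r<1$, then $\epsilon\le2.03\times10^{14}\,\sigma_0m^4x_d^3/E^4$. By Eq. (3.17) this is at most $3.1\times10^{-7}m^{1/2}$, which is below $0.05$ for $m<2.5\times10^{10}$.

In both cases $D\ge0.3\,\kappa\,\sigma_0T_d^3\,\bar r^2$. Inserting the second inequality of Eq. (3.13) for $r\ge1$, and the third for $r<1$, gives $m\le\max(m_1,m_2)$, where

$$m_1=\left[\frac{6.7\,D\,M_P^{3/2}}{0.3\,\kappa A\,\xi^{1/2}E_s^{1/4}}\right]^{4/9},\qquad m_2=\left[\frac{303\,D\,M_P^{5/2}}{0.075\,\kappa A\,\xi^{3/2}E_s^{3/4}E^2}\right]^{4/3}. \tag{3.20}$$

For the benchmark, $m_1=4.95\times10^7$ and $m_2=5.15\times10^7$. Hence

$$\boxed{\,m\le5.2\times10^{7}\ {\rm GeV}\,} \tag{3.21}$$

**The floor.** Suppose $\sigma_0\le4\times10^{-18}$. Equation (3.21) and $\lambda\ge0.49$ give

$$r^2\ge\frac{0.49\,AE^2}{4M_P\sigma_0m^3}>17.4,$$

so $J\ge1.17$ by Eq. (3.18).

Apply Eq. (3.15) on $[\theta_1,\infty)$, with $F_a=36\,x_d^{-4}$ from Eq. (3.16). Here $N_\infty\tau(\theta_1)<10^{-5}$, so the thermal and cascade contributions add:

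$$D\ge T_d^3\left(\frac{3.74}{M_P\sigma_0m^3}+1.07\,\kappa\sigma_0\right)\ge4\sqrt{\frac{\kappa}{M_P}}\left(\frac{T_d^2}{m}\right)^{3/2}. \tag{3.22}$$

The second step is the inequality of arithmetic and geometric means, and it removes $\sigma_0$. Equation (3.22) bounds $T_d^2/m$ from above, while $\lambda\ge0.49$ bounds $\sigma_0T_d^2/m$ from below. Therefore

$$\boxed{\,\sigma_0\ge0.49\,A\left(\frac{16\,\kappa}{D^2M_P^4}\right)^{1/3}=3.6\times10^{-18}\ {\rm GeV^{-2}}\simeq4.2\times10^{-35}\ {\rm cm^3/s}\,} \tag{3.23}$$

If instead $\sigma_0>4\times10^{-18}$, the bound holds trivially.

**Sharpness.** Take the constant amplitude, the spectrum (2.6), and no other source of DM. Dropping annihilations and using Eqs. (2.2), (2.4) and (2.5) gives the upper bound

$$mY_0\le T_d^3\left(\frac{32.5\,\lambda^2}{M_P\sigma_0m^3}+1.96\,\kappa\sigma_0\right).$$

At $\sigma_0=6\times10^{-18}$, $m=5.8\times10^6$ and $T_d=4.17\times10^3$, one has $\lambda=0.502$ and $mY_0<4.3\times10^{-10}$. At $x=1.9$ the same point has $\sigma_0n_{\rm eq}>H$ and $t>30\,t_s$. It satisfies all four assumptions, so within this model the floor cannot be raised by more than a factor 1.7.

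The bounds are proved within the kinetic description of Sect. 2, whose inputs $c_X$, $E$ and $E_s$ are known only at leading logarithmic order. The dependence on them is mild for the floor, which scales as $\kappa^{1/3}$, and for $m_1\propto\kappa^{-4/9}E_s^{-1/9}$. It is stronger for $m_2\propto\kappa^{-4/3}E_s^{-1}E^{-8/3}$, so the ceiling weakens for a lighter inflaton. Resonances, Sommerfeld enhancement and coannihilations fall outside Eq. (3.1).

## 4 Conclusions

The energy that dilutes a WIMP during reheating first passes through a cascade of energetic SM particles, and the annihilation cross section fixes how many WIMPs that cascade creates. In the Boltzmann equation this replaces $n_{\rm eq}^2$ by $n_{\rm eq}^2+\eta\kappa PT^2/m$. We computed the coefficient and solved the evolution after thermal freeze-out for monomial potentials. The abundance of Ref. [6] is recovered when the new term is negligible.

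For a quadratic potential, the thermal yield falls with the cross section while the cascade yield rises. The trend toward ever smaller cross sections at higher reheating temperatures therefore ends, at masses of several PeV. For an inflaton of mass $3\times10^{13}$ GeV and the benchmark cascade, a thermal $s$-wave relic that is non-relativistic at the end of reheating must have $\langle\sigma v\rangle\ge4\times10^{-35}\,{\rm cm^3/s}$ and $m\le5.2\times10^7$ GeV. Each bound is more than two orders of magnitude stronger than the one that follows from thermal production and unitarity alone.

## References

[1] Planck Collaboration, arXiv:1807.06209.

[2] G. Steigman, B. Dasgupta and J. F. Beacom, arXiv:1204.3622.

[3] K. Griest and M. Kamionkowski, Phys. Rev. Lett. 64 (1990) 615.

[4] G. Arcadi et al., arXiv:1703.07364.

[5] G. F. Giudice, E. W. Kolb and A. Riotto, arXiv:hep-ph/0005123.

[6] N. Bernal and Y. Xu, *WIMPs during Reheating*, arXiv:2209.07546.

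[7] J. Silva-Malpartida, N. Bernal, J. Jones-Pérez and R. A. Lineros, arXiv:2306.14943.

[8] K. Deka, arXiv:2606.17155.

[9] G. Bélanger, N. Bernal, A. Goudelis, A. Pukhov and T. Reggio, arXiv:2611.28217.

[10] N. Bernal, P. Konar and S. Show, arXiv:2311.01587.

[11] N. Bernal, K. Deka and M. Losada, arXiv:2406.17039.

[12] R. Allahverdi and M. Drees, arXiv:hep-ph/0205246.

[13] K. Harigaya and K. Mukaida, arXiv:1312.3097.

[14] K. Harigaya, M. Kawasaki, K. Mukaida and M. Yamada, *Dark Matter Production in Late Time Reheating*, arXiv:1402.2846.

[15] K. Harigaya, K. Mukaida and M. Yamada, arXiv:1901.11027.

[16] M. Drees and B. Najjari, arXiv:2105.01935 and arXiv:2205.07741.

[17] K. Mukaida and M. Yamada, arXiv:2208.11708.

[18] D. Chowdhury and A. Hait, arXiv:2302.06654.

[19] M. Ibe and J. Miyamoto, arXiv:2610.29335.

[20] M. Yamada, arXiv:2612.02563.

[21] M. A. G. Garcia, K. Kaneta, Y. Mambrini and K. A. Olive, arXiv:2012.10756.

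[22] Y. Mehtar-Tani and S. Schlichting, arXiv:1807.06181, Eqs. (2.2), (2.26) and (2.30)–(2.34).

[23] P. Gondolo and G. Gelmini, Nucl. Phys. B 360 (1991) 145.

[24] C. M. Bender and S. Sarkar, arXiv:1203.1822.
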